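\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{The Capacity of the Poisson Channel Is Smooth but Nowhere Analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity $C(\cE)$ of the discrete-time Poisson channel with average power $\cE$ has resisted explicit evaluation since the 1960s. We show that this is unavoidable. For every value of the dark current, $C$ is infinitely differentiable on $(0,\infty)$, yet its Taylor series has radius of convergence zero at every point. The rate of divergence is determined up to exponential factors: the $n$th root of the $n$th Taylor coefficient is $O(n\log n)$, and at no point is it $o(n\log n)$. Consequently there is no interval of powers on which $C$ has a closed form or satisfies a nontrivial analytic differential equation. The proof attaches one term of a series to each mass point of the optimal input, and shows that the complex singularities of these terms cannot cancel.
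\end{abstract}

\section{Introduction}
The Gaussian channel and the continuous-time Poisson channel (\cite{Ka,Da}) have capacities given by one-line formulae. No such formula has been found for the discrete-time Poisson channel, the basic model of pulse-amplitude modulation with direct detection (\cite{Go,Sh}).

One response has been to bound the capacity and to study its limits at high and low power (\cite{Ma,LM,LSVW,WW,CR}). These calculations involve the entropy $H(x)$ of the Poisson law with mean $x$, which has no simple expression either. With this application in mind, Adell, Lekuona and Yu \cite{ALY} bounded $H$ from both sides to every order. A second response has been to study the optimal input. Under an average-power constraint alone, its support is unbounded \cite{CHC} and has finitely many points in each bounded interval \cite{CR}. Under a peak constraint it is finite \cite{Sh}, and its size can be bounded by counting zeros (\cite{DYPS,DBS,BDS}). Transitions of the support as the peak varies are the subject of the recent preprints \cite{G26,P26}.

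The question behind this literature is whether a formula for the capacity exists, perhaps one involving $H$ or other special functions. We answer it in the negative. The entropy $H$ is real analytic on $(0,\infty)$, whereas the capacity turns out to be analytic at no point. Our result has the following features.
\begin{itemize}
\item It holds at every power and for every dark current.
\item It is sharp. All derivatives of the capacity exist, and their growth is determined up to exponential factors.
\item The proof uses classical real and complex analysis and no numerical computation.
\end{itemize}

Let $\mathbf Z_+=\{0,1,\ldots\}$, and let $N_x$ have the Poisson mass function $P_x(y)=e^{-x}x^y/y!$, $y\in\mathbf Z_+$. With natural logarithms,
\begin{equation}\label{H}
H(x)=E[\log N_x!]-\ell(x),\qquad \ell(x)=x\log x-x .
\end{equation}
Fix a dark current $\lambda\ge0$. We include it in the input, which is thus an intensity $X\ge\lambda$. Given $X=x$, the output $Y$ has law $P_x$. The capacity at average power $\cE>0$ is
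$$C(\cE)=\sup\{I(X;Y):\ X\ge\lambda,\ E[X]\le\lambda+\cE\}.$$
We write $\langle f\rangle_n=f^{(n)}/n!$ for the Taylor coefficients of a smooth function at a given point, and $\Delta\phi(y)=\phi(y+1)-\phi(y)$. The letter $c$ denotes positive constants that may change from line to line, and $a\asymp b$ means that $a/b$ lies between two such constants.

The key steps are
\begin{itemize}
\item a description of the optimal input, which shows that its $k$th mass point starts to dominate the output law at an abscissa $y_k$ that depends very sensitively on the power;
\item a series whose $k$th term has branch points close to the real axis, reflecting the passage of $y_k$ through the integers;
\item an overconvergence argument, in the manner of Ostrowski, which shows that these branch points are visible in the Taylor coefficients of the sum.
\end{itemize}
The first step uses two ideas from earlier work: counting the zeros of the Kuhn--Tucker function (\cite{DYPS,DBS}), and the digamma distribution of Cheraghchi and Ribeiro \cite{CR}. We know of no earlier result on the higher derivatives or the analyticity of $C$.

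The results are stated in Section~\ref{main}. Section~\ref{input} treats the optimal input, Section~\ref{proofs} completes the proofs, and Section~\ref{disc} lists some remaining questions.

\section{Main Results}\label{main}
\subsection{Sharp Bounds on the Derivatives of $C(\cE)$}

\begin{theorem}\label{thm1}
For any $\lambda\ge0$, the function $C$ is infinitely differentiable on $(0,\infty)$, and at every $\cE>0$
\begin{equation}\label{rate}
0<\limsup_{n\to\infty}\frac1{n\log n}\left|\frac{C^{(n)}(\cE)}{n!}\right|^{1/n}<\infty .
\end{equation}
In particular, the Taylor series of $C$ has radius of convergence zero at every point.
\end{theorem}

Consider a formula built in finitely many steps from real-analytic functions by arithmetic, composition, inversion, differentiation, indefinite integration, and maxima or minima of two terms. Every interval on which it is defined contains a subinterval on which it is analytic. By Theorem~\ref{thm1}, no such formula equals $C$ on any interval, even if $H$ is admitted as a building block. This is the sense in which $C$ has no closed form. Implicit and differential equations are excluded as well.

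\begin{corollary}\label{coro}
Let $n\ge0$, and let $Q\not\equiv0$ be real analytic on a connected open subset of $\mathbf R^{n+2}$. There is no open interval on which
$$Q\big(\cE,C(\cE),C'(\cE),\ldots,C^{(n)}(\cE)\big)=0 .$$
\end{corollary}

\subsection{The Lagrangian Form}
It is convenient to drop the normalization of the input. For a finite measure $\mu$ on $[\lambda,\infty)$ with finite first moment and for $s>0$, put $q(y)=\int P_x(y)\dd\mu(x)$ and
\begin{equation}\label{J}
J_s(\mu)=\sum_{y}\big(q(y)-q(y)\log q(y)\big)-\int\big(H(x)+sx\big)\dd\mu(x).
\end{equation}
Let $W(s)=\sup_\mu J_s(\mu)$. Optimizing over the total mass first gives
\begin{equation}\label{dual}
\log W(s)=\sup_{X\ge\lambda}\{I(X;Y)-sE[X]\}.
\end{equation}
Theorem~\ref{thm1} will follow by Legendre transformation from the next result.

\begin{theorem}\label{thm2}
The function $W$ is infinitely differentiable on $(0,\infty)$, and at every point
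$$0<\limsup_{n\to\infty}\frac{|\langle W\rangle_n|^{1/n}}{n\log n}<\infty .$$
\end{theorem}

\section{The Optimal Input}\label{input}
Given $s>0$, define $h>0$ and $r>1$ by $h/(1-e^{-h})=1+s$ and $r=e^h$. Then
\begin{equation}\label{rh}
s<h,\qquad r-1-s=r(h-s).
\end{equation}
The Kuhn--Tucker function of a maximizer of $J_s$ is
\begin{equation}\label{Psi}
\Psi(x)=-E[\log q(N_x)]-H(x)-sx .
\end{equation}
This section proves the following auxiliary result.

\begin{proposition}\label{prop1}
The functional $J_s$ has a unique maximizer. It has the form $\sum_{k\ge0}p_k\delta_{x_k}$, where $\lambda=x_0<x_1<\cdots$, and each $x_k$ and $p_k>0$ is continuous in $s$. We have $\Psi(x_k)=0$ for $k\ge0$, and $\Psi'(x_k)=0>\Psi''(x_k)$ for $k\ge1$. For $k\ge2$ let $y_k$ be the real solution $y$ of
$$p_{k-1}e^{-x_{k-1}}x_{k-1}^y=p_ke^{-x_k}x_k^y .$$
Then, as $k\to\infty$ and locally uniformly in $s$, we have $x_k\asymp r^k$ and
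\begin{align}
x_k/x_{k-1}&=r+O(x_k^{-1/2}),&\log p_k&=-sx_k+O(x_k^{1/2}),\label{as1}\\
y_k&=x_k+O(x_k^{1/2}),&\Pr(N_{x_k}\le y_k)&=s/h+O(x_k^{-1/2}).\label{as2}
\end{align}
\end{proposition}

\subsection{Preliminaries}
We first recall the standard optimality conditions (cf.\ \cite{Sh,CHC,CR}). Since
\begin{equation}\label{geo}
I(X;Y)\le1+\log(1+E[X]),
\end{equation}
maximizing sequences in \eqref{dual} have bounded means. On a family of input laws with bounded means, the output entropy and $\int H\dd\mu$ are weakly continuous, because their tails are uniformly small, and the mean is lower semicontinuous. Hence a maximizer $\mu$ exists. It is unique, because the sum in \eqref{J} is strictly concave in $q$, and $q$ determines $\mu$. The same compactness argument shows that $\mu$ is weakly continuous in $s$.

The one-sided derivative of $J_s$ in the direction $\delta_x$ is $\Psi(x)$. Thus $\Psi\le0$ on $[\lambda,\infty)$, and in particular $q>0$. Rescaling $\mu$ gives $\int\Psi\dd\mu=0$.

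Let $\tilde\mu$ be the image of $e^{-x}\dd\mu(x)$ under $x\mapsto a=e^sx$, and put
$$M(y)=\int a^y\dd\tilde\mu(a),\qquad L(y)=\log M(y),\qquad y\ge0 .$$
The function $L$ is convex, and $M(y)=e^{sy}y!\,q(y)$ on $\mathbf Z_+$. Hence, locally uniformly in $s$,
\begin{equation}\label{crude}
L(y)\le\log y!+sy+O(1),\qquad |L(y)|=O\big((1+y)^2\big),\qquad y\in\mathbf Z_+ .
\end{equation}
By \eqref{H},
\begin{equation}\label{PsiL}
\Psi(x)=\ell(x)-E[L(N_x)].
\end{equation}
So $\Psi$ is $x\log x$ plus an entire function, and it has finitely many zeros in each bounded subset of $[0,\infty)$. It vanishes on the support of $\mu$, which therefore consists of isolated atoms. We shall often use $\frac{\rm d}{{\rm d}x}E[\phi(N_x)]=E[\Delta\phi(N_x)]$.

We compare $L$ with
$$L_0(y)=y\psi(y+1)-y-1,\qquad M_0=e^{L_0},\qquad b(y)=M_0(y)/\Gamma(y+1),$$
where $\psi$ is the digamma function. Apart from normalization, an exponential factor and its value at zero, $b$ is the digamma distribution of \cite{CR}. Put
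$$\xi=L-L_0,\qquad g(x)=\int_0^\infty\frac{e^{-xt}}{(1+t)^2}\dd t .$$
From $E[N_x\phi(N_x)]=xE[\phi(N_x+1)]$ and $E[\psi(N_x+1)]=\log x+\int_1^\infty e^{-xt}t^{-1}\dd t$ we get $E[L_0(N_x)]=\ell(x)-e^{-x}g(x)$. Therefore
\begin{equation}\label{f}
f(x):=-e^x\Psi(x)=\sum_{y\ge0}\xi(y)\frac{x^y}{y!}-g(x).
\end{equation}

The function
$$-(\log b)'(y)=1-y\psi'(y+1)=-\int_0^\infty e^{-yt}\Big(\frac t{e^t-1}\Big)'\dd t$$
is completely monotonic, and hence so is $b$. By Bernstein's theorem (\cite{Fe}, XIII.4), $b(y)=\int_{(0,1]}t^y\dd\beta(t)$ for a finite measure $\beta$. It follows that
\begin{equation}\label{nu}
M(y)-M_0(y)=\int a^y\dd\nu(a),\qquad \dd\nu(a)=\dd\tilde\mu(a)-e^{-a}\varrho(a)\dd a,
\end{equation}
where $\varrho(a)=\int t^{-1}e^{-a(1/t-1)}\dd\beta(t)$ is positive and nonincreasing on $(0,\infty)$. By Stirling's formula $b(y)\sim cy^{-1/2}$, and $\int_0^\infty e^{(w-1)a}\varrho(a)\dd a=\sum b(y)w^y$ for $0<w<1$. The Tauberian theorem for monotone densities (\cite{Fe}, XIII.5) gives
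\begin{equation}\label{rho}
\varrho(a)\sim ca^{-1/2},\qquad a\to\infty .
\end{equation}

\subsection{Counting Zeros}
Since $\Psi$ may have infinitely many zeros, we need a count on a bounded interval. We obtain it by Laguerre's device of partial sums (\cite{PS}, Part V).

\begin{lemma}\label{count}
Let $X>\lambda$ be a real number with $\Psi(X)=-2\delta<0$. Suppose that $N\in\mathbf Z_+$ and $0<A<e^sX$ satisfy
$$\sum_{y>N}|\xi(y)|P_X(y)\le\delta,\qquad \int_{a>A}a^N\dd\tilde\mu(a)<(1-e^{-\delta})M(N).$$
Then $\mu$ has no atom in $(e^{-s}A,X)$. Every zero of $\Psi$ in $(\lambda,X)$ is an atom and has multiplicity two. Moreover, $\lambda$ is an atom, and $\Psi'(\lambda)<0$ if $\lambda>0$.
\end{lemma}

\begin{IEEEproof}
Let $n\ge1$ be the number of atoms in $[\lambda,e^{-s}A]$. Zeros of $\Psi$ in $(\lambda,X)$ have even multiplicity, and at least $n-1$ of these atoms lie in $(\lambda,X)$. All the assertions therefore follow if $f$ has at most $2n-1$ zeros in $(0,X)$, counted with multiplicity.

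For $j\ge-1$ put $S_j=\sum_{y\le j}\xi(y)X^y/y!-g(X)$. Then $S_{-1}<0$ and $S_j\to f(X)>0$. Let $V$ be the number of sign changes of this sequence, and let $0\le j_1<\cdots<j_V$ be the indices at which a new sign first appears. By \eqref{f},
$$\frac{f(x)}{1-x/X}=\sum_{j\ge0}S_j(x/X)^j-\tilde g(x),\qquad \tilde g(x)=-X\int_0^1g'(\theta x+(1-\theta)X)\dd\theta .$$
The functions $\tilde g_m(x)=(-x)^m\tilde g^{(m)}(x)$ are positive and satisfy $(j-x\partial_x)\tilde g_m=(j-m)\tilde g_m+\tilde g_{m+1}$. As $j_i\ge i-1$, the operator $\prod_{i=1}^V(j_i-x\partial_x)$ sends $\tilde g$ to a positive function. It sends the power series to one with nonpositive coefficients. By Rolle's theorem, each factor lowers the number of zeros in $(0,X)$ by at most one. Hence $f$ has at most $V$ zeros there.

Let $j_*$ be the last index with $S_{j_*}\le0$. Then $\sum_{y>j_*}\xi(y)P_X(y)\ge2\delta$, so $\xi(m)\ge\delta$ for some $m\in(j_*,N]$. Taking partial sums does not increase the number of sign changes. Thus $V$ is at most the number of sign changes of
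\begin{equation}\label{seq}
-1,\ \xi(0),\ \xi(1),\ \ldots,\ \xi(m).
\end{equation}
If $m=0$ we are done. Otherwise put $\Theta(a)=\int_{(0,a]}t^m\dd\nu(t)$. The fraction of $M(y)$ that comes from $a>A$ is nondecreasing in $y$. Hence, for $a\ge A$,
$$\Theta(a)>e^{-\delta}M(m)-M_0(m)\ge0 .$$
Also, $\Theta$ is negative near $0$ and strictly decreasing between the atoms of $\tilde\mu$. It therefore changes sign at most $2n'-1$ times, where $n'$ is the number of atoms of $\tilde\mu$ in $(0,A]$. For $0<y<m$,
$$\phi(y):=\int_{(0,\infty)}a^y\dd\nu(a)=(m-y)\int_0^\infty a^{y-m-1}\Theta(a)\dd a .$$
A Mellin integral has no more real zeros than its integrand has sign changes (Descartes' rule, \cite{PS}, Part V). So $\phi(0),\ldots,\phi(m)$ has at most $2n'-1$ sign changes. Since $\phi(m)>0$, parity shows that this remains true when $-1$ is prefixed.

By \eqref{nu}, $\xi(y)$ and $\phi(y)$ have the same sign, except possibly at $y=0$ when $0$ is an atom. In that case $n=n'+1$, and altering one term adds at most two sign changes. So \eqref{seq} has at most $2n-1$ sign changes in both cases.
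\end{IEEEproof}

\subsection{Scaling Limits}
Let $s_j\to s>0$ and $T_j\to\infty$. In this subsection $\mu,L,\xi,\Psi$ belong to the parameter $s_j$. By \eqref{crude}, the convex functions $L(T_jt)/T_j-t\log T_j$ are locally bounded above on $t>0$. They cannot tend to $-\infty$, because of \eqref{PsiL}, the inequality $\Psi\le0$, and the concentration of the Poisson law. So a subsequence converges locally uniformly to a convex function $\bar L$, which we call a \emph{scaling limit}. Along this subsequence, locally uniformly,
$$-\Psi(T_jt)/T_j\to\bar\xi(t),\qquad \xi(T_jt)/T_j\to\bar\xi(t),\qquad\text{where }\ \bar\xi=\bar L-\ell\ge0 .$$
Let $\cC$ be the set of $t>0$ for which there are atoms at $(t+o(1))T_j$. Then $\bar\xi=0$ on $\cC$.

\begin{lemma}\label{scale}
Every scaling limit has the following properties.
\begin{enumerate}
\item[(a)] Suppose that $\bar L'(t')$ exists and equals $\log\alpha$. For each $\epsilon>0$, the range $|a/T_j-\alpha|>\epsilon$ contributes a fraction $O(e^{-cT_j})$ of $M(\lfloor T_jt'\rfloor)$. In particular $e^{-s}\alpha\in\cC$.
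\item[(b)] Suppose also that $X_j/T_j\to t\in(e^{-s}\alpha,t')$ and $|\Psi(X_j)|\ge e^{-o(T_j)}$. Then Lemma~\ref{count} applies to $X_j$ for large $j$, and $\cC$ does not meet $(e^{-s}\alpha,t)$.
\item[(c)] If $\bar\xi(t_0)>0$, there is $t_1\in(t_0,rt_0]$ with the following property. For every $i\ge0$, we have $r^it_1\in\cC$, and on $[r^it_1,r^{i+1}t_1]$ the function $\bar L$ is the chord of $\ell$, with slope $s+\log(r^it_1)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
For small $u>0$, Markov's inequality bounds the fraction coming from $a>(\alpha+\epsilon)T_j$ by
$$\exp\big(T_j[\bar L(t'+u)-\bar L(t')-u\log(\alpha+\epsilon)+o(1)]\big),$$
which is exponentially small. The lower tail is treated with $u<0$. This proves (a). For (b), take $N=\lfloor T_jt'\rfloor$ and $A=(\alpha+\epsilon)T_j$ with $\epsilon$ small. The two hypotheses of Lemma~\ref{count} hold by \eqref{crude} and (a). Now let $\epsilon\to0$.

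For (c), let $(t_-,t_1)$ be the component of $\{\bar\xi>0\}$ that contains $t_0$. As $\bar L\ge\ell$, the slopes of $\bar L$ are unbounded. Hence $\cC$ is unbounded and $t_1<\infty$. Let $\log\alpha$ be the slope at a point $t'$ of differentiability in this component. Since $\bar\xi$ has a minimum at $t_1$, we have $\alpha\le t_1$. So the point $e^{-s}\alpha$ of $\cC$ is less than $t_1$, and hence at most $t_-$. By (b), with $t\in(t_-,t')$, it is the largest point $\hat t$ of $\cC$ below $t_1$. Thus $t_->0$, and $\bar L$ is affine on $[t_-,t_1]$ with slope $s+\log\hat t\le s+\log t_-$. The chord of $\ell$ over $[t,e^ut]$ has slope $\log t-1+u/(1-e^{-u})$. Therefore $t_1\le rt_-$, with equality if $\hat t=t_-$.

To the right of $t_1$, every slope is at least $\log t_1>s+\log\hat t$. By (a) and the maximality of $\hat t$, it is then at least $s+\log t_1$. So $t_1$ is the left end of another component. Applying the previous paragraph to that component, we see that its slope is exactly $s+\log t_1$, that $t_1\in\cC$, and that its right end is $rt_1$. Induction completes the proof.
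\end{IEEEproof}

\subsection{Existence of a Nontrivial Limit}
We must exclude an input whose atoms are so dense that every scaling limit equals $\ell$.

\begin{lemma}\label{nontriv}
For each $s>0$ we have $\limsup_{y\to\infty}\xi(y)/y>0$.
\end{lemma}

\begin{IEEEproof}
Suppose not. Then every scaling limit with $s_j\equiv s$ has $\bar L=\ell$, and $\cC=(0,\infty)$ by Lemma~\ref{scale}(a). If $|\Psi(X_j)|\ge e^{-o(X_j)}$ along a sequence $X_j\to\infty$, then Lemma~\ref{scale}(b) with $T_j=X_j$, $t=1$ and $t'=e^{s/2}$ gives a contradiction. Hence
\begin{equation}\label{decay}
\Psi(x)=O(e^{-\alpha x})
\end{equation}
for some $\alpha\in(0,1)$. For $|w|<1$ define
$$\Xi(w)=\sum\xi(y)w^y,\qquad U(w)=\sum b(y)\xi(y)w^y,\qquad F(w)=\sum b(y)\big(e^{\xi(y)}-1\big)w^y .$$
By \eqref{nu}, $F(w)=\int e^{aw}\dd\nu(a)$, so $F$ extends analytically to $\re w<1$. By \eqref{f},
\begin{equation}\label{borel}
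\Xi(w)=\frac1w\int_0^\infty e^{-x/w}\big(f(x)+g(x)\big)\dd x,\qquad \re(1/w)>1 .
\end{equation}
Also $U(w)=\int\Xi(tw)\dd\beta(t)$. Thus, whenever \eqref{decay} holds with $\alpha\in(0,1)$,
\begin{equation}\label{ext}
\Xi\text{ and }U\text{ extend analytically to }\re(1/w)>1-\alpha .
\end{equation}

\emph{Step 1: $\xi(y)\to0$.} Let $e_y$ be the coefficients of $(1-w)^2\Xi(w)$, with $e_y=0$ for $y<0$. Since $L$ is convex and $L_0''\to0$, we have $\liminf e_y\ge0$. Choose a smooth function on the unit circle, supported in a short arc about $1$, whose Fourier coefficients satisfy $k_j\ge0$ and $k_0>0$. By \eqref{ext} and the Riemann--Lebesgue lemma, $\sum_jk_je_{y-j}\to0$. Together these facts give $e_y\to0$.

Fatou's theorem says that a power series whose coefficients tend to zero converges at each regular point of the unit circle (\cite{Ti}, Ch.~VII). Applied at $w=1$ to $(1-w)^2\Xi$, it gives $\Delta\xi(y)\to0$. Applied next to $(1-w)\Xi$, it gives $\xi(y)\to0$.

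\emph{Step 2: $\xi$ decays exponentially.} At each point of the unit circle, $U$ or $F$ is regular. By Cauchy's estimates, there is $B>1$ such that $\min(|U^{(j)}|,|F^{(j)}|)\le B^{j+1}j!$ in the unit disc for all $j$. Hence
$$|U^{(j)}|\le B^{j+1}j!+|(F-U)^{(j)}| .$$
If $j$ is large, Step 1 gives $|e^{\xi(y)}-1-\xi(y)|\le|\xi(y)|/2$ for all $y\ge j$. By Parseval's identity on circles of radius less than one, the $L^2$ norm of $(F-U)^{(j)}$ is then at most half that of $U^{(j)}$. Consequently $\binom yjb(y)|\xi(y)|\le2B^{j+1}$. Take $j=\lfloor y/(2B)\rfloor$, so that $\binom yj\ge(2B)^j$.

Thus $\Xi$, $U$ and $F$ have a common radius of convergence $R\in(1,\infty]$, and $F-U$ converges for $|w|<R^2$. Fix $\theta\in(0,\pi/2)$ with $\cos\theta>1/R$.

\emph{Step 3: the atoms have bounded gaps.} We argue as in the Wiener--Ikehara theorem. Put $l=e^s\pi/\tan\theta$. As $l>\pi/\tan\theta$, there is a real smooth function $\chi$, compactly supported in an open interval of length $\tan\theta$, with $\int\chi'^2<l^2\int\chi^2$. Let $\varphi(a)=(l^2-a^2)|\hat\chi(a)|^2$, where $\hat\chi$ is the Fourier transform. Then $\int\varphi>0$, and $\varphi(a)=\int e^{i\omega a}\tilde\varphi(\omega)\dd\omega$ with $\tilde\varphi$ smooth and supported in $|\omega|\le\tan\theta$. For these $\omega$ we have $|1+i\omega|<R$. One integration by parts gives
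$$\int\varphi(a-A)e^{(1-\epsilon)a}\dd\nu(a)=\int e^{-i\omega A}\tilde\varphi(\omega)F(1-\epsilon+i\omega)\dd\omega=O(1/A),$$
uniformly in $\epsilon\in(0,1)$.

If $\tilde\mu$ has no atom in $[A-l,A+l]$, the left side is at most $-\int_0^\infty\varphi(a-A)e^{-\epsilon a}\varrho(a)\dd a$. By \eqref{rho}, the limit of this bound as $\epsilon\to0$ is asymptotic to $-cA^{-1/2}$. This is impossible for large $A$. So the gaps between consecutive atoms of $\mu$ are eventually at most $2le^{-s}=2\pi/\tan\theta$.

\emph{Step 4: contradiction.} Since $\xi(y)=O(\cos^y\theta)$, formula \eqref{f} shows that $\Psi$ is bounded in the sector $|\arg x|<\theta$. Put $p=\pi/(2\theta)$. Every atom $x'>\lambda$ is a multiple zero of $\Psi$, so we may divide by the squares of the Blaschke factors $(x^p-x'^p)/(x^p+x'^p)$. By Step 3, as $x\to+\infty$,
\begin{align*}
\log|\Psi(x)|&\le O(1)-2\sum_{x'}\log\left|\frac{x^p+x'^p}{x^p-x'^p}\right|\\
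&\le-(1+o(1))\frac{x\tan\theta}\pi\int_0^\infty\log\left|\frac{1+t^p}{1-t^p}\right|\dd t=-(\tan^2\theta+o(1))\,x .
\end{align*}
Here the integral equals $\sum_{j\ {\rm odd}}4p/(p^2j^2-1)=\pi\tan\theta$, the sum being over positive $j$. So \eqref{decay} holds for every $\alpha<R^2-1$.

If $R<\infty$, we can choose such an $\alpha$ in $(1-R^{-2},1)$. A point with $|w|=R$ and $\re w\ge1$ has $\re(1/w)\ge R^{-2}>1-\alpha$. By \eqref{ext} it is regular for $U$, and hence for $F$. Points with $\re w<1$ are regular for $F$ as well. So $F$ has no singularity on its circle of convergence, which is absurd.

If $R=\infty$, the Laplace transform of $f$ is entire. By \eqref{borel}, the Laplace transform of $g$ then extends analytically to the punctured plane. But this transform is $\int_0^\infty(v+t)^{-1}(1+t)^{-2}\dd t$, which has a nonzero jump across the negative $v$-axis.
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop1}}
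\emph{Step 1: all scaling limits are polygons.} Restrict $s$ to a compact interval, and let $\Lambda$ exceed the maximum of $r$ there. When $\bar L$ is the chord of $\ell$ over $[t_1,rt_1]$, the maximum of $\bar\xi(t)/t$ on that interval is a positive continuous function of $s$ alone. Let $2\epsilon>0$ be a lower bound for this function. Call $(s,T)$ \emph{good} if $|\Psi(x)|>\epsilon x$ for some $x\in[T,\Lambda T]$.

There is $T_0$ such that, if $(s,T)$ is good and $T\ge T_0$, then $(s,\Lambda^2T)$ is good. Indeed, a sequence of counterexamples would have a scaling limit violating Lemma~\ref{scale}(c). By Lemmas~\ref{nontriv} and~\ref{scale}(c), each $s$ belongs to a good pair with $T\ge T_0$. By continuity the same $T$ serves for all $s'$ near $s$, and then all the pairs $(s',\Lambda^{2i}T)$ are good. Hence, in every scaling limit, $\bar\xi$ is positive at points arbitrarily close to $0$. By Lemma~\ref{scale}(c), $\bar L$ is the polygon inscribed in $\ell$ with vertices
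$$\cC=\{\bar\xi=0\}=\{r^it_1:i\in\mathbf Z\}.$$

\emph{Step 2: each vertex comes from one atom.} Let $T_j$ be atoms, so that $1\in\cC$. Let $M^-$ and $M^+$ be the parts of $M$ due to the atoms in $(r^{-3/2}T_j,r^{-1/2}T_j]$ and in $(r^{-1/2}T_j,r^{1/2}T_j]$. These atoms are asymptotic to $T_j/r$ and to $T_j$, respectively. By Lemma~\ref{scale}(a) and the monotonicity of tail fractions in $y$, we have $M\sim M^-+M^+$ uniformly for $r^{-1/2}\le y/T_j\le r^{1/2}$. The function $\log(M^+/M^-)$ has derivative $h+o(1)$, and by the same lemma it vanishes at a point $y^*\sim T_j$. On this range, therefore,
$$\Delta L(y)=s+\log T_j+\log\frac{r^{-1}M^-(y)+M^+(y)}{M^-(y)+M^+(y)}+o(1).$$
By \eqref{PsiL}, for $x\sim T_j$,
$$\Psi'(x)=\log x-E[\Delta L(N_x)]=-s+h\Pr(N_x\le y^*)+o(1).$$
Since $0<s<h$, every atom $x\sim T_j$ satisfies $x=y^*+O(T_j^{1/2})$.

The nondecreasing sequence $\Delta L$ rises by at least $h/2$ within a bounded distance of $y^*$. Hence, throughout any range $x=y^*+O(T_j^{1/2})$,
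$$\Psi''(x)=1/x-E[\Delta^2L(N_x)]\le1/x-cT_j^{-1/2}<0 .$$
So there is just one such atom, and the same holds at each of the other vertices. The sequences $s_j$ and $T_j$ were arbitrary. Enumerating the atoms, which are unbounded, we conclude that $x_k/x_{k-1}\to r$ and $y_k=x_k+O(x_k^{1/2})$ as $x_k\to\infty$, locally uniformly in $s$.

\emph{Step 3: nondegeneracy and continuity.} Fix $s$, and take $t<t'$ inside one side of a limiting polygon. By Lemma~\ref{scale}(b), Lemma~\ref{count} applies to arbitrarily large $X$. Hence $x_0=\lambda$, and the zeros of $\Psi$ in $(\lambda,\infty)$ are exactly the $x_k$ with $k\ge1$, all of them double.

By \eqref{crude}, the entire function $\Psi-\ell$ depends continuously on $s$, uniformly on compact sets. For nearby parameters we therefore have $\Psi'<0$ on a fixed interval to the right of $\lambda$; when $\lambda=0$ this is because $\Psi'(x)=\log x+O(1)$. By Hurwitz's theorem there is at most one atom near each $x_k$, and there are no others in a given bounded interval. Weak continuity of $\mu$ now shows that $x_k$ and $p_k$ are continuous. By Dini's theorem, $x_k\to\infty$ locally uniformly.

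\emph{Step 4: error terms.} Put $h_k=\log(x_k/x_{k-1})$, and let $I_k$ be the set of integers in $(\sqrt{x_{k-1}x_k},\sqrt{x_kx_{k+1}}\,]$. In the sum $q(y)=\sum_lp_lP_{x_l}(y)$, the ratio of term $l-1$ to term $l$ is $e^{h_l(y_l-y)}$. So, for large $k$ and $y\in I_k$,
\begin{equation}\label{dom}
p_lP_{x_l}(y)=O\big(e^{-c(x_l+y)}\big)\max_{i\in\{k-1,k\}}p_iP_{x_i}(y),\qquad l\ne k-1,k,
\end{equation}
and
$$\log(y!\,q(y))=\log p_k-x_k+y\log x_k+h_k(y_k-y)_++O(e^{-c|y-y_k|}).$$
Insert this in $\Psi(x_k)=\Psi'(x_k)=0$. Values $y\notin I_k$ contribute exponentially little, and we obtain
$$\log p_k=-sx_k+O(x_k^{1/2}),\qquad h_k\Pr(N_{x_k}\le y_k)=s+O(x_k^{-1/2}).$$
The definition of $y_k$ now reads $h_ky_k=(1+s)(x_k-x_{k-1})+O(x_k^{1/2})$. That is, $h_k/(1-e^{-h_k})=1+s+O(x_k^{-1/2})$. This proves \eqref{as1} and \eqref{as2}. The errors in $x_k/x_{k-1}$ are summable, so $x_k\asymp r^k$.\hfill$\blacksquare$

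\section{Proofs of Theorems~\ref{thm1} and~\ref{thm2} and Corollary~\ref{coro}}\label{proofs}

\subsection{Preliminaries}
Fix a compact interval $\cS\subset(0,\infty)$ and a point $s\in\cS$. The symbols $p_k,x_k,y_k,h,r$ refer to this $s$. We keep the atoms $x_0,\ldots,x_K$, replace $s$ by a complex number $s+t$, and look for a critical point of \eqref{J}. The unknowns are $z=(z_k)_{0\le k\le K}$, where $z_k=(u_k,v_k)\in\mathbf C^2$ and $v_0=0$. Put
$$\hat p_k=p_ke^{u_k},\qquad \hat x_k=x_k+v_k,\qquad \hat q(y)=\sum_{k\le K}\hat p_kP_{\hat x_k}(y).$$
Let $J^K(t,z)$ and $\hat\Psi$ be the expressions \eqref{J} and \eqref{Psi} formed with these data and with $s+t$. For complex $x$, $E[\phi(N_x)]$ means $\sum\phi(y)P_x(y)$. The branches of the logarithms are specified below. We normalize the gradient as $G=(G_k)$, where
\begin{equation}\label{G}
G_k(t,z)=\hat p_k^{-1}\big(\partial_{u_k}J^K,\ \gamma_k\partial_{v_k}J^K\big)=\big(\hat\Psi(\hat x_k),\ \gamma_k\hat\Psi'(\hat x_k)\big),
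\end{equation}
and the second entry is omitted for $k=0$. Here $\gamma_k=1/(hP_{x_k}(\lfloor y_k\rfloor))\asymp x_k^{1/2}$ for $k\ge k_0$, a large constant, and $\gamma_k=1$ for $k<k_0$. Unknowns and gradients are measured in the norms
$$\|z\|=x_K\max_k\frac{|z_k|}{1+x_k},\qquad \|G\|_*=x_K\sum_k\frac{|G_k|}{1+x_k}.$$

Set $\kappa=(1-r^{-1})/(h-s)$ and
$$\eta_k=\kappa kx_kt,\qquad \zeta=\eta_K,\qquad z_k^0=(-s\eta_k-x_kt,\ \eta_k).$$
We use $\zeta$ as a rescaled form of $t$, and $z^0$ as an approximate critical point. To first order, the displacement of $y_k$ is
$$d_k(z)=\big(u_{k-1}+(r-1)v_{k-1}-u_k\big)/h .$$
By \eqref{rh}, \eqref{as1} and the choice of $\kappa$,
\begin{equation}\label{d0}
d_k(z^0)=\eta_k+O(kx_k^{1/2}|t|).
\end{equation}

The singularities will be located near the set
$$\Sigma_K=\{n-y_K+(2m+1)\pi i/h:\ n,m\in\mathbf Z\}.$$
Call a simply connected domain $\Omega\ni0$ in the $\zeta$-plane \emph{$\epsilon$-admissible} if it lies in the disc $|\zeta|<r^{1/2}\pi/h$, has distance at least $\epsilon$ from $\Sigma_K$, and each of its points is joined to $0$ by a path in $\Omega$ of length at most $1/\epsilon$. We work on the set
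\begin{equation}\label{region}
\zeta\in\Omega,\qquad \|z-z^0\|\le\epsilon',
\end{equation}
where $\epsilon'$ is a small constant. Until the end of Section~\ref{series}, all constants may depend on $\cS$, $\lambda$ and $\epsilon$, $K$ is large, and $o(1)$ refers to $K\to\infty$. On \eqref{region} we have $\|z\|=O(1)$ and $t=O(1/(Kx_K))$. We extend the last block $I_K$ to infinity.

Passing from $0$ to $z$ changes the logarithm of the $l$th term of $\hat q(y)$ by
$$u_l-v_l+y\log(1+v_l/x_l)=O\big((1+x_l+y)/x_K\big),$$
where only $u_0$ is present if $l=0$. Hence \eqref{dom} persists. For large $k$ and $y\in I_k$, one of the terms $k-1$ and $k$ exceeds the other by a factor $e^{c|y-y_k|}$, unless $y-y_k=O(1)$. In the latter case their ratio is
\begin{equation}\label{ratio}
\exp\big(h(y_k+d_k(z)-y)+O(x_k^{-1/2})\big),
\end{equation}
and $d_k(z)=\eta_k+O(\epsilon')+o(1)$ by \eqref{d0}. This ratio stays away from $-1$. For $k<K$ the reason is that $h|\eta_k|\le(r^{-1/2}+o(1))\pi$, and for $k=K$ it is admissibility. For bounded $y$ we simply have $\hat q(y)/q(y)\to1$.

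Thus $\hat q(y)$ is comparable in modulus to its largest term. We define $\log\hat q(y)$ on \eqref{region} by continuation from $(t,z)=(0,0)$. As the paths have bounded length, it differs by $O(1)$ from the logarithm of the largest term, and it is $O((1+y)^2)$. So $J^K$ is holomorphic. Put $w_l(y)=\hat p_lP_{\hat x_l}(y)/\hat q(y)$. These weights are bounded, and for $k_0\le k\le K$ and $y\in I_k$,
\begin{equation}\label{weights}
\begin{aligned}
w_{k-1}(y)&=\mathbf 1_{\{y\le y_k\}}+O(e^{-c|y-y_k|}),\\
w_k(y)&=\mathbf 1_{\{y>y_k\}}+O(e^{-c|y-y_k|}),\\
w_l(y)&=O(e^{-c(x_l+y)})\qquad(l\ne k-1,k),\\
\Delta\log(y!\,\hat q(y))&=\log\hat x_k-\mathbf 1_{\{y\le y_k\}}\log(\hat x_k/\hat x_{k-1})+O(e^{-c|y-y_k|}).
\end{aligned}
\end{equation}
The third bound also holds for the finitely many smaller $y$, with any $l$. Let $\cL=D_zG(0,0)$.

\begin{lemma}\label{jac}
On \eqref{region}, $\partial G_k/\partial z_l=O(e^{-c(x_k+x_l)})$ for $l\ne k-1,k$. For $k\ge k_0$, the differential of $G_k$ with respect to $(z_{k-1},z_k)$ differs by $O(x_k^{-1/2})$ from the linear map
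\begin{equation}\label{model}
z\mapsto\big(-u_k-sd_k(z),\ d_k(z)-v_k\big).
\end{equation}
Moreover, $D_zG-\cL$ has norm $o(1)$ as an operator from $\|\cdot\|$ to $\|\cdot\|_*$.
\end{lemma}

\begin{IEEEproof}
At fixed $x$ we have
$$\partial_{u_l}\hat\Psi(x)=-E[w_l(N_x)],\qquad \partial_{v_l}\hat\Psi(x)=-E[(N_x/\hat x_l-1)w_l(N_x)],$$
and $\hat\Psi'(x)=\log x-s-t-\sum_yP_x(y)\Delta\log(y!\,\hat q(y))$. For complex $x=x_k+O(1)$, large $k$, and $j=0,1$, Stirling's formula gives
$$\partial_x^jP_x(y)=O\big(x_k^{-(1+j)/2}e^{-c|y-x_k|/\sqrt{x_k}}\big),$$
and also $\partial_x^jP_x(y)=O(e^{-c(x_k+y)})$ for $y\notin I_k$. With the third line of \eqref{weights}, this proves the first assertion. For bounded $k$ the same argument applies with $\partial_x^jP_x(y)=O(e^{-y})$.

In the $j$th derivative with respect to $x$, the error terms $O(e^{-c|y-y_k|})$ contribute $O(x_k^{-(1+j)/2})$. So do the replacements of $y/\hat x_{k-1}-1$ by $r-1$, of $y/\hat x_k-1$ by $0$, and of $\log(\hat x_k/\hat x_{k-1})$ by $h$. By \eqref{as2},
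$$\sum_{y\le y_k}P_x(y)=\frac sh+O(x_k^{-1/2}),\qquad \partial_x\sum_{y\le y_k}P_x(y)=-P_x(\lfloor y_k\rfloor)=-\frac1{h\gamma_k}+O(x_k^{-1}).$$
Up to $O(x_k^{-1/2})$, the differentials of $\hat\Psi(x)$ and $\gamma_k\hat\Psi'(x)$ at fixed $x=\hat x_k$ are therefore $-u_k-sd_k$ and $d_k$. To the same accuracy, $\hat\Psi'(\hat x_k)=0$ and $\gamma_k\hat\Psi''(\hat x_k)=-1$. This gives \eqref{model}.

The operator norm of a block matrix $(A_{kl})$ is at most $\sum_{k,l}|A_{kl}|(1+x_l)/(1+x_k)$. For $A=D_zG-\cL$, the bounds just proved dominate this sum by a convergent series independent of $K$. Each fixed entry tends to zero, because $t\to0$ and $z_l\to0$ for fixed $l$. The last assertion follows.
\end{IEEEproof}

\begin{lemma}\label{inv}
For large $K$, $\|z\|=O(\|\cL z\|_*)$, uniformly in $z$ and $s\in\cS$.
\end{lemma}

\begin{IEEEproof}
Otherwise there are $K\to\infty$, convergent values of $s$, and real vectors $z$ with
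$$\max_k\frac{|z_k|}{1+x_k}=1,\qquad \sum_k\frac{|(\cL z)_k|}{1+x_k}\to0 .$$
We may assume that each coordinate converges. Put $e_k=|(\cL z)_k|+x_k^{1/2}$ and $B_k=u_k+(r-1)v_k$. For $k\ge k_0$, Lemma~\ref{jac} gives $u_k=-sd_k+O(e_k)$ and $v_k=d_k+O(e_k)$. Hence $(h-s)d_k=B_{k-1}+O(e_k)$, and by \eqref{rh},
$$B_k=rB_{k-1}+O(e_k).$$
Since $x_k\asymp r^k$, it follows for any fixed $k_1\ge k_0$ that
$$\max_{k>k_1}|z_k|/x_k=O\big(|z_{k_1}|/x_{k_1}+x_{k_1}^{-1/2}\big)+o(1),$$
with a constant independent of $k_1$. Taking $k_1$ large shows that the limiting sequence, again denoted by $z$, is not zero.

For this sequence put
$$\phi(y)=\frac1{q(y)}\sum_kp_k\big(u_kP_{x_k}(y)+v_k\partial_xP_{x_k}(y)\big).$$
It has polynomial growth by \eqref{dom}. The exponential bounds above allow us to pass to the limit in each row of $\cL z$. We get
$$E[\phi(N_{x_k})]=0\quad(k\ge0),\qquad \partial_xE[\phi(N_x)]\big|_{x=x_k}=\Psi''(x_k)v_k\quad(k\ge1).$$
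Multiply these equations by $p_ku_k$ and $p_kv_k$ and add them. The sums converge absolutely by \eqref{as1}, and
$$\sum_yq(y)\phi(y)^2=\sum_{k\ge1}p_k\Psi''(x_k)v_k^2 .$$
As $\Psi''(x_k)<0$, all $v_k$ vanish and $\phi=0$. The finite signed measure $\sum p_ku_k\delta_{x_k}$ then has zero Laplace transform, so all $u_k$ vanish too. This is a contradiction.
\end{IEEEproof}

\subsection{A Series for $W$}\label{series}
Let $n_K$ be an integer nearest to $y_K$, and put $\zeta_K^*=n_K-y_K+\pi i/h$. This is a point of $\Sigma_K$ of least modulus. Since $1+h^2/(4\pi^2)<e^{h/2}$,
\begin{equation}\label{star}
\pi/h\le|\zeta_K^*|<r^{1/4}\pi/h .
\end{equation}

\begin{proposition}\label{prop2}
For large $K$ there are real-analytic functions $W_K$ on $\cS$, with $W_K\to W$, whose differences $D_K=W_K-W_{K-1}$ have the following properties for each $\epsilon>0$, $K\ge K(\epsilon)$ and $s\in\cS$.
\begin{enumerate}
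\item[(a)] As a function of $\zeta$, $D_K(s+t)$ continues analytically to every $\epsilon$-admissible domain, and it is $O(p_Kx_K^2)$ there.
\item[(b)] Let $\zeta$ lie in two such domains. Suppose that a path going from $0$ to $\zeta$ in the first and returning in the second has winding number $\pm1$ about $\zeta_K^*$, and $0$ about the rest of $\Sigma_K$. Then the difference of the two values at $\zeta$ has modulus $\asymp p_Kx_K^{-1/2}$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
\emph{Construction.} The untruncated measure satisfies the critical point equations exactly. By \eqref{dom}, removing the atoms beyond $x_K$ changes $\log q(y)$ by $O(e^{-cx_K})$ for $y\le\sqrt{x_Kx_{K+1}}$. For larger $y$ the change is $O(y^2)$. Hence $\|G(0,0)\|_*=O(e^{-cx_K})$.

We have $\partial_tG_k=-(\hat x_k,\gamma_k)$. Integrating along a path of bounded length in $\Omega$ and using Lemma~\ref{jac}, we find
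$$G(t,z^0)=\cL z^0-t\,(x_k,\gamma_k)_{k\le K}+o(1)$$
in the norm $\|\cdot\|_*$. By Lemma~\ref{jac} and \eqref{d0}, the $k$th block of the main term is $O((1+k)(1+x_k)^{1/2}|t|)$. Its norm is thus $O(x_K|t|)=O(1/K)$.

By Lemmas~\ref{jac} and~\ref{inv}, the map $z\mapsto z-\cL^{-1}G(t,z)$ has Lipschitz constant $o(1)$ on the ball $\|z-z^0\|\le\epsilon'$, and it moves the center by $o(1)$. So $J^K(t,\cdot)$ has exactly one critical point in the ball. This point is within $o(1)$ of $z^0$, and it is holomorphic in $t$ by the implicit function theorem.

Define $W_K(s)$ as the critical value at $t=0$, using the domain $|\zeta|<r^{-1/4}\pi/h$ and a fixed small $\epsilon$. Since $p_k$ and $x_k$ are continuous in $s$, uniqueness shows that the critical value at small real $t$ equals $W_K(s+t)$. So $W_K$ is real analytic, and the construction continues it to $\Omega$. At a critical point, $J^K=\sum\hat p_k(1+\hat\Psi(\hat x_k))=\sum\hat p_k$. Likewise $W=\sum p_k$, and hence $W_K\to W$. Note that $W_{K-1}$ is holomorphic on the whole disc $|\zeta|<r^{1/2}\pi/h$, because $|\eta_{K-1}|<r^{-1/4}\pi/h$ there.

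\emph{Perturbation.} Fix $t$. Let $\cR$ be holomorphic on the ball, and suppose that its gradient, normalized as in \eqref{G}, has $\|\cdot\|_*$-norm $o(1)$ there. By Cauchy's estimates this gradient has Lipschitz constant $o(1)$ on the ball of half the radius. The contraction argument then gives $J^K+\theta\cR$ a unique critical point $z(\theta)$ in the smaller ball, for $0\le\theta\le1$, and $\|z(\theta)-z^0\|=o(1)$. Differentiating the critical value in $\theta$ shows that its total change is
\begin{equation}\label{change}
\int_0^1\cR(z(\theta))\dd\theta .
\end{equation}

\emph{Proof of (a).} Freeze $z_K$ at its critical value, and regard $\cR=J^K-J^{K-1}$ as a function of $z_0,\ldots,z_{K-1}$. Let $a(y)=\hat p_KP_{\hat x_K}(y)$, and let $B$ be a large constant. For $y\le y_K-B$ we have $|a(y)/\hat q(y)|\le1/2$ throughout \eqref{region}, so the logarithms of $\hat q(y)$ and $\hat q(y)-a(y)$ differ by $O(|a(y)/\hat q(y)|)$. For $y>y_K-B$, both numbers are $O(|a(y)|)$. In either case the $y$th terms of $J^K$ and $J^{K-1}$ differ by $O((1+y)^2|a(y)|)$. Summing and including the last term of \eqref{J}, we get $\cR=O(p_Kx_K^2)$.

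By \eqref{as1}, $p_K/p_k=O(e^{-cx_K})$ for $k<K$. Cauchy's estimates then show that the normalized gradient of $\cR$ is $o(1)$ on a smaller ball. The blocks of $z^0$ do not depend on $K$, and the norms for $K$ and $K-1$ are comparable. So \eqref{change}, applied to $J^{K-1}$, equals $D_K$. This proves (a).

\emph{Proof of (b).} At $z=z^0$ and for $y-y_K=O(1)$, \eqref{ratio} gives
\begin{equation}\label{zero}
\hat q(y)=p_KP_{x_K}(y)\,e^{-s\zeta}\big(1+e^{h(y_K+\zeta-y)}+o(1)\big).
\end{equation}
Along the closed path, $\log\hat q(n_K)$ therefore changes by $\pm2\pi i$, and all the other logarithms return to their initial values. The two determinations of $J^K$ differ by $\cR=\pm2\pi i\,\hat q(n_K)$. The normalized gradient of $\cR$ has $K$th block $O(x_K^{-1/2})$, and its other blocks are $O(e^{-cx_K})$. So \eqref{change} applies. Formula \eqref{zero} remains valid at $z(\theta)$, uniformly in $\theta$. Its last factor is bounded away from zero, and $P_{x_K}(n_K)\asymp x_K^{-1/2}$. As $W_{K-1}$ is single-valued, (b) follows.
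\end{IEEEproof}

\subsection{A Gap Lemma}
The next lemma says that a branch point on the circle of convergence leaves a trace in every long block of Taylor coefficients. Its proof adapts Ostrowski's overconvergence argument (\cite{Ti}, Ch.~VII) to a sequence of functions. Fix $\rho\in(0,1)$, let
$$\Gamma^+=\{u:\ 0<|u|<\rho,\ -\pi/4<\arg u<5\pi/4\},$$
and let $\Gamma^-$ be its complex conjugate. For small $\epsilon>0$ define the simply connected domains
$$\Omega_\epsilon^\pm=\{w:|w|<e^{-\epsilon}\}\cup\{e^u:\ u\in\Gamma^\pm,\ |u|>\epsilon\}.$$

\begin{lemma}\label{gap}
Let $T_j\to\infty$ and $f_j(w)=\sum_nf_{j,n}w^n$. Suppose that, for each small $\epsilon$ and all large $j$, $f_j$ has continuations $f_j^\pm$ to $\Omega_\epsilon^\pm$ with $\sup|f_j^\pm|\le e^{o(T_j)}$. Suppose also that $|f_j^+(e^u)-f_j^-(e^u)|\ge e^{-o(T_j)}$ for each $u\in(0,\rho)$. Then there are no constants $\delta>0$ and $0<\tau<\sigma$ such that, for all large $j$,
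$$|f_{j,n}|\le e^{-\delta T_j}\qquad\text{whenever }\ |n/T_j-\sigma|\le\tau .$$
\end{lemma}

\begin{IEEEproof}
Suppose that such constants exist, and put $Q_j^\pm=f_j^\pm-\sum_{n\le\sigma T_j}f_{j,n}w^n$. Cauchy's estimates give $|f_{j,n}|\le e^{\epsilon n+o(T_j)}$ for each $\epsilon>0$. We bound $Q_j^\pm$ by its Taylor series when $|w|\le e^{-2\epsilon}$, and by its definition otherwise. Since $\epsilon$ is arbitrary, this yields
\begin{equation}\label{sub}
T_j^{-1}\log|Q_j^\pm(e^u)|-\sigma\re u\le-\min(\delta,\tau|\re u|)+o(1),
\end{equation}
uniformly on the part of $\Gamma^\pm$ outside any neighborhood of $0$.

Let $\omega$ be harmonic in $\Gamma^+$ and continuous on its closure, with boundary values $\min(\delta,\tau|\re u|)$. It is positive on the closed arc $|u|=\rho/2$. Comparison with the harmonic function $|u|^{2/3}\sin(\frac23(\arg u+\frac\pi4))$ gives $\omega(u)\ge cu^{2/3}$ for $0<u<\rho/2$.

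The left side of \eqref{sub} is subharmonic. Apply the maximum principle on $\Gamma^+\cap\{|u|>\epsilon\}$, let $j\to\infty$, and then let $\epsilon\to0$, using $\omega(0)=0$. For a small fixed $u>0$ we obtain
$$\limsup_jT_j^{-1}\log|Q_j^+(e^u)|\le\sigma u-cu^{2/3}<0 .$$
The same bound holds for $Q_j^-$. But $Q_j^+-Q_j^-=f_j^+-f_j^-$, a contradiction.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm2}}
Put $R_k=|\zeta_k^*|/(\kappa kx_k)$. By \eqref{star} and Proposition~\ref{prop1}, for large $k$,
\begin{equation}\label{R}
R_k\asymp\frac1{x_k\log x_k},\qquad r^{1/2}\le\frac{R_k}{R_{k+1}}\le r^{3/2}.
\end{equation}
Fix $\epsilon\in(0,1)$. Proposition~\ref{prop2}(a), on the disc $|t|<e^{-\epsilon}R_k$, gives an integer $k_1$ such that
\begin{equation}\label{cauchy}
|\langle D_k\rangle_n|=O\big(p_kx_k^2\,e^{\epsilon n}R_k^{-n}\big),\qquad k>k_1,
\end{equation}
uniformly in $n$ and $s\in\cS$. For each $n$ these bounds are uniformly summable in $k$. Hence
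\begin{equation}\label{sum}
W=W_{k_1}+\sum_{k>k_1}D_k
\end{equation}
is infinitely differentiable, and the series may be differentiated term by term.

For $n\ge3$ and $x=nv$ with $v\ge1$, we have $x\log x\le v^2n\log n$. Thus $e^{-cx}(x\log x)^n\le(Bn\log n)^n$ for all $x\ge1$, with $B$ depending only on $c$. Since $p_kx_k^2=O(e^{-sx_k/2})$ and $W_{k_1}$ is analytic, \eqref{R}--\eqref{sum} give $|\langle W\rangle_n|^{1/n}=O(n\log n)$.

Suppose now that $|\langle W\rangle_n|^{1/n}=o(n\log n)$ at some $s$, which we may take in the interior of $\cS$. We shall find a block of values of $n$ in which one term of \eqref{sum} has a larger bound than all the others together. Let $K\to\infty$ along a sequence on which $R_{K+j}/R_K$ converges to a limit $\rho_j$ for every $j\in\mathbf Z$. Consider the affine functions
$$\phi_j(\sigma)=-sr^j-\sigma\log\rho_j,\qquad 1\le\sigma\le2 .$$
By \eqref{R} they have distinct slopes, and they tend uniformly to $-\infty$ as $|j|\to\infty$. So there are an index $j_*$, a nondegenerate interval $I\subset[1,2]$, and $\delta\in(0,1)$ such that $\phi_{j_*}\ge\phi_j+5\delta$ on $I$ for all $j\ne j_*$.

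Take $\epsilon=\delta$ in \eqref{cauchy}, and let $\sigma=n/x_K\in I$. For each fixed $j$,
$$|\langle D_{K+j}\rangle_n|R_K^n\le\exp\big(x_K[\phi_j(\sigma)+2\delta+o(1)]\big).$$
Uniformly in $j>k_1-K$, the left side is $O(e^nr^{jn/2})$ if $j<0$, and $O(\exp(n+2hjn-cr^jx_K))$ if $j>0$. Hence the terms with large $|j|$ have a sum smaller than any prescribed exponential $e^{-Bx_K}$. By \eqref{R} and our supposition, $|\langle W\rangle_n|R_K^n$ and $|\langle W_{k_1}\rangle_n|R_K^n$ are also eventually smaller than any such exponential. Solving \eqref{sum} for the term with $K'=K+j_*$, we obtain
$$|\langle D_{K'}\rangle_n|R_K^n\le\exp\big(x_K[\phi_{j_*}(\sigma)-2\delta]\big).$$
By \eqref{as1} and the definition of $\phi_{j_*}$, it follows for large $K$ that
\begin{equation}\label{block}
|\langle D_{K'}\rangle_n|R_{K'}^n\le p_{K'}e^{-\delta x_K},\qquad n/x_K\in I .
\end{equation}

Regard $D_{K'}(s+t)/p_{K'}$ as a function of $w=\kappa K'x_{K'}t/\zeta_{K'}^*$. Its Taylor coefficients have moduli $|\langle D_{K'}\rangle_n|R_{K'}^n/p_{K'}$. Choose $\rho$ small, depending only on $s$. By \eqref{star}, for each small $\epsilon$ the domains $\zeta_{K'}^*\Omega_\epsilon^\pm$ are admissible with a constant independent of $K'$. They pass on opposite sides of $\zeta_{K'}^*$, and together they surround no other point of $\Sigma_{K'}$. Proposition~\ref{prop2} therefore supplies both hypotheses of Lemma~\ref{gap}, with $T_j=x_K\asymp x_{K'}$. The lemma contradicts \eqref{block}.\hfill$\blacksquare$

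\subsection{Proof of Theorem~\ref{thm1}}
Let $\Phi=\log W$. By \eqref{dual}, the optimal input for the parameter $s$ has mean $m(s)=-\Phi'(s)$, and
\begin{equation}\label{leg}
C(m(s)-\lambda)=\Phi(s)+sm(s).
\end{equation}
We check that $\Phi''>0$. Mix the optimal law and $\delta_\lambda$ with weights $1-\theta$ and $\theta$. As $\lambda$ is an atom, this is allowed for small $\theta$ of either sign, and the objective in \eqref{dual} is twice differentiable in $\theta$ with a maximum at $0$. Hence, for some $B>0$,
$$\Phi(s+t)\ge\Phi(s)-tm(s)+t\theta(m(s)-\lambda)-B\theta^2 .$$
Since $m(s)>\lambda$, optimizing over $\theta$ gives $\Phi''(s)>0$.

By \eqref{geo}, $s(m-\lambda)\le1+\log(1+m)$, so $m(s)\to\lambda$ as $s\to\infty$. Inputs with many widely separated points make $I(X;Y)$ arbitrarily large. So $\Phi(s)\to\infty$ as $s\to0$, and then $m(s)\to\infty$ by \eqref{geo}. Thus $m-\lambda$ is a smooth diffeomorphism of $(0,\infty)$. By \eqref{leg}, $C$ is smooth and $C'$ is the inverse function of $-(\log W)'-\lambda$.

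It remains to show that each of the conditions
$$|\langle f\rangle_n|^{1/n}=O(n\log n),\qquad |\langle f\rangle_n|^{1/n}=o(n\log n)$$
passes from $W$ to $C$ and back. Both hold for analytic germs, and both are unaffected by differentiation and integration. They are also preserved by composition and inversion. To see this, translate the germs involved so that they fix $0$. Choose a nondecreasing sequence $\Lambda_n\ge1$, of order $O(n\log n)$ or $o(n\log n)$ respectively, such that their coefficients satisfy $|\langle f\rangle_n|\le\Lambda_n^{n-1}$ for $n\ge2$. Given $n$, truncate each Taylor series at degree $n$ and replace $f(x)$ by $\Lambda_nf(x/\Lambda_n)$. The linear terms are unchanged, and all higher coefficients now have modulus at most one. By the method of majorants, the $n$th coefficient of a composite or an inverse is at most $B^n$ in modulus, where $B$ depends only on the linear terms. Undoing the scaling gives the bound $B^n\Lambda_n^{n-1}$. Hence \eqref{rate} follows from Theorem~\ref{thm2}.\hfill$\blacksquare$

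\subsection{Proof of Corollary~\ref{coro}}
Take a counterexample with $n$ minimal, and let $\partial$ denote differentiation in the last variable. Suppose first that every $\partial^jQ$ vanishes identically along the curve $(\cE,C(\cE),\ldots,C^{(n)}(\cE))$. In a box about a point of the curve, the equation then remains true with $C^{(n)}(\cE)$ replaced by any constant $v$. Choose $v$ with $Q(\cdot,v)\not\equiv0$. This is absurd if $n=0$, and it contradicts minimality if $n\ge1$.

Hence, for some $j$, $\partial^jQ$ vanishes along the curve while $\partial^{j+1}Q$ is nonzero at one of its points. Near that point, $C^{(n)}$ is an analytic function of $\cE,C,\ldots,C^{(n-1)}$. Solutions of such an equation are analytic, contrary to Theorem~\ref{thm1}.\hfill$\blacksquare$

\section{Discussion}\label{disc}
The obstacle to a formula for the capacity is of a different kind from the one met with the entropy $H$. It arises from two features acting together: the optimal input has infinitely many atoms, and the output takes integer values. Each atom adds a tiny, rapidly oscillating contribution to $W$. The amplitudes decay fast enough to make the sum smooth, and too slowly, relative to the frequencies, to make it analytic.

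None of this prevents accurate approximation. The $k$th term of \eqref{sum} is $O(\exp(-cr^k))$. Making the constants explicit, in the way that \cite{ALY} does for the entropy, could give rapidly converging two-sided bounds on $C$. Our compactness arguments do not provide such constants.

We have not determined the value of the upper limit in \eqref{rate}. It would also be interesting to know which other channels with integer outputs and an average-cost constraint behave in the same way. The method of Section~\ref{proofs} needs mainly a description like Proposition~\ref{prop1}, whereas our proof of that proposition depends on special properties of the Poisson law.

\end{document}
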